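\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\bB}{{\mathbf{B}}}
\newcommand{\bc}{{\mathbf{c}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bK}{{\mathbf{K}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\bV}{{\mathbf{V}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cX}{{\mathcal{X}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
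\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Cyclic blocks and the Steinberg character]
{On the source algebras of cyclic blocks and the Steinberg character}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\bB$ be a $p$-block with a cyclic defect group~$D$, where $p$ is odd.
Hiss and Lassueur determined Linckelmann's endo-permutation module $W(\bB)$
for the general linear and unitary groups, and reduced the symplectic and
spin groups to these.

We give a short proof of both results. It rests on a formula which holds in
any finite reductive group in non-defining characteristic, provided the
algebraic centralizer of the subgroup of order~$p$ of~$D$ is connected: the
signs which determine $W(\bB)$ are those of the Steinberg character of this
centralizer. No classification of blocks is needed.
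\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, let $k$ be an algebraically closed field of
characteristic~$p$, and let $\bB$ be a block of~$kG$, for a finite group~$G$,
with a non-trivial cyclic defect group~$D$. Linckelmann~\cite{Li96} described
the source algebra of~$\bB$ in terms of its Brauer tree, a planar embedding
and a sign function included, and an indecomposable endo-permutation
$kD$-module~$W(\bB)$. To list the source algebras of cyclic blocks, one
therefore has to know which modules $W(\bB)$ occur.

Hiss and Lassueur have taken up this question for the quasisimple groups. In
\cite{HL24} they showed that $W(\bB)$ is encoded in the signs of certain
character values. In \cite{HL25} they treated the classical groups in
characteristic different from~$p$, with two main results. The first,
\cite[Theorem~3.6.4]{HL25}, states that every non-trivial $W(\bB)$ arising
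from a symplectic or spin group also arises from a regular block of a general
linear or unitary group. The second, \cite[Corollary~4.1.4 and
Theorem~4.2.1]{HL25}, computes $W(\bB)$ for the latter groups. The central
quotients of $\SL_n(q)$ and $\SU_n(q)$ are the subject of~\cite{HL26}.

The method of \cite{HL25}, the only one we know of for these results, is to
reduce to a regular block, whose characters can be written down. This takes
Clifford theory, the classification of blocks by Cabanes and
Enguehard~\cite{CE99}, regular embeddings, the Jordan decomposition of
characters, and results from \cite{BDR17} and~\cite{FS82}. The purpose of this
article is to show that the signs can be found without identifying the block.

Let us describe the content in more detail. Section~2 states the results we
quote. The essential ones are Puig's formula for the generalized decomposition
numbers of a nilpotent block and three facts from the original paper of Deligne
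and Lusztig~\cite{DL76}.

In Section~3, the group $G = \bG^F$ is any finite reductive group over~$\FF_q$
with $p \nmid q$. Write $D_1$ for the subgroup of order~$p$ of~$D$, and suppose
that $C_{\bG}(D_1)$ is connected. We prove in Theorem~\ref{SignFormula} that
$D$ is the Sylow $p$-subgroup of a maximal torus, and that the sign attached to
$W(\bB)$ at an element $1 \neq u \in D$ is congruent modulo~$p$ to
$$q^{(\dim C_{\bG}(D_1) - \dim C_{\bG}(u))/2}.$$
The proof is a counting argument with the maximal tori of $C_{\bG}(D_1)$.

In Section~4 we insert the dimensions of the centralizers in the classical
groups. A single computation gives $W(\bB)$ for the linear, unitary, symplectic
and spin groups; see Theorem~\ref{Classical}. The two results of~\cite{HL25}
follow as Corollary~\ref{LinearUnitary} and Theorem~\ref{Reduction}.

Several ideas are borrowed. The translation of the problem into signs is due to
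Hiss and Lassueur~\cite{HL24}. They also observed that these signs are given by
relative ranks of centralizers if the relevant character is a Deligne--Lusztig
character \cite[Lemma~2.5.7]{HL25}, and Theorem~\ref{SignFormula} removes this
hypothesis. Our use of Zsigmondy primes to construct a regular block follows
\cite[Lemma~3.6.3]{HL25}. Averaging over the Sylow $p$-subgroup of a torus is a
familiar device from the work of Brou\'e and Michel~\cite{BM89},
Hiss~\cite{Hi90}, and Geck and Hiss~\cite{GH91}.

\section{Preliminaries}

\subsection{Some general notation}
Throughout, $p$ is an odd prime. Ordinary characters are viewed as complex
valued. We write $j_p$ for the $p$-part of a positive integer~$j$, and $T_p$
for the Sylow $p$-subgroup of a finite abelian group~$T$. If $D$ is cyclic of
order $p^l > 1$, then $D_i = \langle u_i \rangle$ denotes its subgroup of
order~$p^i$, for $0 \leq i \leq l$. By $[x,y]$ we mean the set of integers~$j$
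with $x \leq j \leq y$, which may be empty.

\subsection{The Dade group and the invariant $W(\bB)$}
\label{DadeGroup}
By Dade's classification, the indecomposable endo-permutation $kD$-modules with
vertex~$D$ are labelled by the subsets $A \subseteq [0,l-1]$. The
module~$W_D(A)$ is obtained from~$k$ by applying the relative syzygy operators
$\Omega_{D/D_j}$ for $j \in A$, in decreasing order of~$j$. In particular,
$W_D(\emptyset) = k$. Such a module~$W$ has a unique lift of determinant~$1$
which is an endo-permutation lattice. The character of this lift takes non-zero
integer values, and $\omega_W(u)$ denotes the sign of its value at $u \in D$.
By \cite[Lemma~3.2]{HL24}, this sign depends only on the order of~$u$, and
\begin{equation}
\label{Signs}
\omega_{W_D(A)}(u_i) = (-1)^{|A \cap [0,i-1]|} \qquad (1 \leq i \leq l).
\end{equation}
Thus $W$ is determined by $\omega_W(u_1), \ldots, \omega_W(u_l)$.

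Let $\bB$ be a $p$-block of a finite group~$G$ with defect group~$D$. There is
a Brauer correspondent~$\bc$ of~$\bB$ in $C_G(D_1)$ with defect group~$D$. The
block~$\bc$ is nilpotent, and $W(\bB) = W(\bc)$ is, by definition, a
$kD$-source of its simple module; see \cite[Subsection~2.4]{HL24}.

\subsection{Preliminaries on nilpotent blocks}
Let $H$ be a finite group and let $\bc$ be a $p$-block of~$H$ with a
non-trivial cyclic defect group~$D$ such that $D_1 \leq Z(H)$. Then $\bc$ is
nilpotent. Put $W := W(\bc)$. The generalized decomposition numbers are defined
by
$$\psi(uy) = \sum_{\varphi \in \IBr(C_H(u))} d^u_{\psi,\varphi}\,\varphi(y)$$
for $\psi \in \Irr(H)$, a $p$-element $u \in H$ and $p$-regular $y \in C_H(u)$.

We use the following theorem of Puig~\cite{Pu88}; see
\cite[Theorems~(43.4) and (52.8)(a)]{Th95}. There is a bijection
$\Irr(D) \to \Irr(\bc)$, $\lambda \mapsto \chi_\lambda$, such that for each pair
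$(u,\varphi)$ either $d^u_{\chi_\lambda,\varphi} = 0$ for all~$\lambda$, or
there is an $H$-conjugate $v \in D$ of~$u$ with
\begin{equation}
\label{Puig}
d^u_{\chi_\lambda,\varphi} = \omega_W(v)\lambda(v)
\quad\text{for all } \lambda \in \Irr(D).
\end{equation}
If $u \in D$, the second alternative occurs for at least one~$\varphi$.

Put $\chi := \chi_{1_D}$; this is the non-exceptional character of~$\bc$.
Part~(c) of the next lemma is \cite[Lemma~3.3]{HL24}.

\begin{lem}
\label{Nilpotent}
{\rm (a)} The $|D|$ characters in $\Irr(\bc)$ agree on the $p$-regular
elements, and their sum vanishes on the $p$-singular elements.

{\rm (b)} The characters in $\Irr(\bc)$ vanish on every element whose $p$-part
is not conjugate to an element of~$D$.

{\rm (c)} For $u \in D$, the value $\chi(u)$ is a non-zero integer of sign
$\omega_W(u)$.

{\rm (d)} No character in $\Irr(\bc) \setminus \{\chi\}$ is real valued on~$D$.
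\end{lem}
\begin{proof}
Parts (a) and (b) are immediate from Puig's theorem, as
$\sum_\lambda \lambda(v) = 0$ for $v \neq 1$. For $u \in D$ it gives
$$\chi_\lambda(u) = \omega_W(u) \sum_{\varphi} \lambda(v_\varphi)\varphi(1),$$
where the sum is non-empty and each $v_\varphi \in D$ is conjugate to~$u$. This
proves~(c). If $\lambda \neq 1_D$, choose $u \in D$ such that $\lambda(u)$ has
order~$p$. As $H$ centralizes $D_1 \leq \langle u \rangle$, each $v_\varphi$
has the form $u^j$ with $j \equiv 1 \pmod p$. Hence
$\chi_\lambda(u) = \lambda(u)\chi(u)$, which is not real.
\end{proof}

\subsection{Preliminaries on finite reductive groups}
\label{Reductive}
From now on, $q$ is a prime power with $p \nmid q$, and $\FF$ is an algebraic
closure of~$\FF_q$. Let $\bH$ be a connected reductive group over~$\FF$, with
the Frobenius morphism~$F$ of an $\FF_q$-structure. The $F$-fixed points of
$\bH$, $\bT$, etc.\ are denoted by $H$, $T$, etc. As usual,
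$\varepsilon_{\bH} = (-1)^r$, where $r$ is the $\FF_q$-rank of~$\bH$. Note that
the $p$-elements of~$H$ are semisimple and that the unipotent elements are
$p$-regular.

The Steinberg character $\St$ of~$H$ satisfies
\begin{equation}
\label{Steinberg}
\St(s) = \varepsilon_{\bH}\,\varepsilon_{C^\circ_{\bH}(s)}\,
q^{(\dim C_{\bH}(s) - \rk \bH)/2}
\end{equation}
for semisimple $s \in H$, where $\rk \bH$ is the dimension of a maximal torus;
see \cite[Theorem~6.5.9]{Ca85}.

The letter~$\bT$ always stands for an $F$-stable maximal torus. For a
generalized character~$\psi$ of~$H$ put
$$\psi_{\bT} := \sum_{\theta \in \Irr(T)}
\langle \psi, R_{\bT}^{\bH}(\theta) \rangle\, \theta.$$
This generalized character of~$T$ is the Deligne--Lusztig restriction
of~$\psi$.

\begin{lem}[Deligne--Lusztig]
\label{DL}
Let $\psi$ be a generalized character of~$H$.

{\rm (a)} Let $t \in T$. If $\psi$ vanishes on all elements of~$H$ with
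semisimple part~$t$, then $\psi_{\bT}(t) = 0$.

{\rm (b)} For every semisimple $s \in H$ we have
$$\St(s)\psi(s) = \sum_{\bT \ni s}
\varepsilon_{\bH}\varepsilon_{\bT}\,\psi_{\bT}(s).$$

{\rm (c)} If $R_{\bT}^{\bH}(\theta)$ and $R_{\bT'}^{\bH}(\theta')$ have a common
irreducible constituent, then $\theta$ and $\theta'$ have the same order.
\end{lem}
\begin{proof}
(a) We have $\psi_{\bT}(t) = \langle \psi, \sum_\theta \theta(t^{-1})
R_{\bT}^{\bH}(\theta) \rangle$. By the character formula
\cite[Theorem~4.2]{DL76} and the orthogonality relations for~$T$, the second
argument is supported on the elements whose semisimple part is $H$-conjugate
to~$t$.

(b) This is \cite[Corollary~7.6]{DL76}; see also
\cite[Proposition~7.5.5]{Ca85}.

(c) By \cite[Corollary~6.3]{DL76}, the two pairs are geometrically conjugate.
That is, for some~$j$, the characters $\theta$ and $\theta'$ become conjugate
after composition with the norm maps $\bT^{F^j} \to T$ and
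${\bT'}^{F^j} \to T'$. These maps are surjective.
\end{proof}

The last notion is needed only for Theorem~\ref{Reduction}. Let $s$ be a
semisimple $p'$-element of the dual group~$H^*$. The union $\cE_p(H,s)$ of the
Lusztig series $\cE(H,st)$, where $t$ runs through the $p$-elements of
$C_{H^*}(s)$, is a non-empty union of $p$-blocks
\cite[Th\'eor\`eme~2.2]{BM89}. If $C_{\bH^*}(s)$ is a maximal torus dual
to~$\bT$, these blocks are called \emph{regular with respect to~$T$}, and they
have $T_p$ as a defect group \cite[Th\'eor\`eme~3.1]{Br90}.

\section{Cyclic blocks of finite reductive groups}

\subsection{The crucial case}
Keep the notation of Subsection~\ref{Reductive}. We first treat the case in
which $D_1$ is central.

\begin{prop}
\label{Crucial}
Let $\bc$ be a $p$-block of~$H$ with a non-trivial cyclic defect group~$D$ such
that $D_1 \leq Z(H)$, and let $\chi$ be its non-exceptional character. Then
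$D = T_p$ for some $F$-stable maximal torus~$\bT$ of~$\bH$, and
$$\St(u)\chi(u) > 0 \quad\text{for all } u \in D.$$
\end{prop}
\begin{proof}
The characters $\psi \in \Irr(\bc)$ agree on the unipotent elements by
Lemma~\ref{Nilpotent}(a). Applying Lemma~\ref{DL}(a) to their differences, we
see that the integer
$$\mu_{\bT} := \psi_{\bT}(1)$$
does not depend on $\psi \in \Irr(\bc)$. It is also unchanged if $\bT$ is
replaced by an $H$-conjugate. Let $\cS$ be the set of those~$\bT$ with
$\mu_{\bT} \neq 0$. By Lemma~\ref{DL}(b) with $s = 1$, this set is not empty.
We are going to show that $T_p$ is conjugate to~$D$ for every $\bT \in \cS$.

Let $\cX$ be the set of those $\psi \in \Irr(\bc)$ which occur in some
$R_{\bT}^{\bH}(\theta)$ with $\theta$ of $p'$-order. Let $\bT$ be arbitrary. By
Lemma~\ref{DL}(c), all constituents of $\psi_{\bT}$ are trivial on~$T_p$ if
$\psi \in \cX$, and none of them is if $\psi \in \Irr(\bc) \setminus \cX$. Thus
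\begin{equation}
\label{Constant}
\psi_{\bT}(u) = \mu_{\bT} \qquad (\psi \in \cX,\ u \in T_p),
\end{equation}
whereas $\sum_{u \in T_p} \psi_{\bT}(u) = 0$ for
$\psi \in \Irr(\bc) \setminus \cX$. Let $\Phi$ be the sum of the characters in
$\Irr(\bc)$. By Lemmas~\ref{Nilpotent}(a) and~\ref{DL}(a), the
function~$\Phi_{\bT}$ vanishes on $T_p \setminus \{1\}$. Therefore
$$|D|\,\mu_{\bT} = \Phi_{\bT}(1) = \sum_{u \in T_p} \Phi_{\bT}(u)
= |\cX|\,|T_p|\,\mu_{\bT},$$
and so
\begin{equation}
\label{Count}
|D| = |\cX|\,|T_p| \qquad (\bT \in \cS).
\end{equation}
In particular, $\cX \neq \emptyset$. For $\psi \in \cX$ and $u \in D$,
Lemma~\ref{DL}(b) and~(\ref{Constant}) give
\begin{equation}
\label{Value}
\St(u)\psi(u) = \sum_{\bT \in \cS,\ u \in T_p}
\varepsilon_{\bH}\varepsilon_{\bT}\,\mu_{\bT}.
\end{equation}
As $\St(u)$ is a non-zero integer, $\psi$ is rational valued on~$D$. Hence
$\cX = \{\chi\}$ by Lemma~\ref{Nilpotent}(d).

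Now let $\bT \in \cS$. Then $|T_p| = |D|$ by~(\ref{Count}). For $u \in T_p$ we
have $\chi_{\bT}(u) \neq 0$ by~(\ref{Constant}), so $u$ is conjugate to an
element of~$D$ by Lemmas~\ref{DL}(a) and~\ref{Nilpotent}(b). Since $D_1$ is
central, it follows that all elements of order~$p$ of~$T_p$ lie in~$D_1$.
Thus $T_p$ is cyclic. Taking for~$u$ a generator, we find that $T_p$ is
conjugate to~$D$. This proves the first assertion.

Finally, collect the terms of~(\ref{Value}) according to the subgroup~$T_p$.
Every conjugate of~$D$ containing~$u$ contributes the same amount
$$\gamma := \sum_{\bT \in \cS,\ T_p = D}
\varepsilon_{\bH}\varepsilon_{\bT}\,\mu_{\bT}.$$
Hence, for $u \in D$,
$$\St(u)\chi(u) = \gamma \cdot
|\{ Q \leq H \mid Q \text{ is conjugate to } D \text{ and } u \in Q \}|.$$
The last factor is positive, and the case $u = 1$ shows that $\gamma > 0$.
\end{proof}

\subsection{The general case}
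Let $\bG$ be a connected reductive group over~$\FF$, with the Frobenius
morphism~$F$ of an $\FF_q$-structure. If $[\bG,\bG]$ is simply connected, the
centralizers of semisimple elements are connected, by a theorem of Steinberg
\cite[Theorem~3.5.6]{Ca85}. The hypothesis of the next theorem is then always
satisfied.

\begin{thm}
\label{SignFormula}
Let $\bB$ be a $p$-block of~$G$ with a non-trivial cyclic defect group~$D$.
Suppose that $\bH := C_{\bG}(D_1)$ is connected. Then the following hold.

{\rm (a)} We have $D = T_p$ for some $F$-stable maximal torus~$\bT$ of~$\bG$.

{\rm (b)} For $1 \neq u \in D$ we have
$$\omega_{W(\bB)}(u) = \varepsilon_{\bH}\,\varepsilon_{C^\circ_{\bG}(u)}
\equiv q^{(\dim \bH - \dim C_{\bG}(u))/2} \pmod p.$$
\end{thm}
\begin{proof}
The group~$\bH$ is $F$-stable, reductive and of maximal rank in~$\bG$. Apply
Proposition~\ref{Crucial} to a Brauer correspondent~$\bc$ of~$\bB$ in~$H$ with
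defect group~$D$. This gives~(a). Together with Lemma~\ref{Nilpotent}(c), it
also shows that $\omega_{W(\bB)}(u)$ is the sign of $\St(u)$, where $\St$ is
the Steinberg character of~$H$. As $D_1 \leq \langle u \rangle$, we have
$C_{\bH}(u) = C_{\bG}(u)$, so the equality in~(b) follows
from~(\ref{Steinberg}). Since $u$ is a $p$-element and $\St(u)$ is an integer,
$\St(u) \equiv \St(1) \pmod p$. Inserting~(\ref{Steinberg}) on both sides
yields the congruence.
\end{proof}

As $p$ is odd, the congruence determines the sign. Here is a first consequence.

\begin{cor}
\label{OddOrder}
In the situation of {\rm Theorem~\ref{SignFormula}}, if the order of~$q$
modulo~$p$ is odd, then $W(\bB) \cong k$.
\end{cor}
\begin{proof}
No power of~$q$ is congruent to~$-1$ modulo~$p$.
\end{proof}

\section{The classical groups}

\subsection{The relevant groups}
\label{Groups}
For $\varepsilon \in \{1,-1\}$, the symbol $\GL_n^\varepsilon(q)$ stands for
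$\GL_n(q)$ if $\varepsilon = 1$, and for $\GU_n(q)$ otherwise. We consider the
same four cases as \cite[Table~1]{HL25}.
$$
\begin{array}{clll}
\hline
\text{Case} & \bG & G & \text{Condition} \\ \hline
1 & \GL_n(\FF) & \GL_n^\varepsilon(q) & n \geq 1 \\
2 & \Sp_n(\FF) & \Sp_n(q) & n \geq 4 \text{ even} \\
3 & \Spin_n(\FF) & \Spin_n(q) & n \geq 7 \text{ odd},\ q \text{ odd} \\
4 & \Spin_n(\FF) & \Spin_n^{\pm}(q) & n \geq 8 \text{ even} \\ \hline
\end{array}
$$
In Cases 2--4 we put $\varepsilon := 1$. In all cases $[\bG,\bG]$ is simply
connected.

Let $\nu$ be the natural representation of~$\bG$ on $\bV = \FF^n$. Its
image~$\bar{\bG}$ is $\GL_n(\FF)$, $\Sp_n(\FF)$ or the connected group
$\SO_n(\FF)$, and it inherits a Frobenius morphism~$F$. We indicate images
under~$\nu$ by a bar, and put $\bar{G} := \bar{\bG}^F$ and
$\bar{T} := \bar{\bT}^F$. The kernel of~$\nu$ is central of order at most~$2$,
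and it is trivial if $q$ is even. As $p$ is odd, $\nu$ maps $T_p$
isomorphically onto~$\bar{T}_p$, and it maps $C_{\bG}(u)$ onto
$C_{\bar{\bG}}(\bar{u})$ for every $p$-element~$u$. In particular, these two
centralizers have the same dimension.

Let us recall the structure of~$\bar{T}$; see, e.g., \cite{BG07}. The weights
on~$\bV$ provide coordinates on~$\bar{\bT}$. In these, $F$ is the
$\varepsilon q$-th power map followed by a permutation in Case~1, and by a
signed permutation in Cases 2--4. Accordingly, $\bar{T}$ is a direct product of
cyclic groups, one for each cycle. The factor belonging to a cycle of
length~$N$ can be identified with
$$\{ z \in \FF^\times \mid z^{q^N - \tau} = 1 \}$$
for a sign~$\tau$, which equals $\varepsilon^N$ in Case~1. An element~$z$ of
this factor acts on~$\bV$ with the eigenvalues
\begin{equation}
\label{Eigenvalues}
z,\ z^{\varepsilon q},\ z^{(\varepsilon q)^2},\ \ldots,\
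z^{(\varepsilon q)^{N-1}},
\end{equation}
together with their inverses in Cases 2--4. Its remaining eigenvalues equal~$1$.

Let $d$ be the least positive integer such that $(\varepsilon q)^d \equiv 1
\pmod p$ in Case~1, and such that $q^d \equiv \pm 1 \pmod p$ in Cases 2--4.
Define the sign~$\eta$ and the positive integer~$a$ by
$$q^d \equiv \eta \pmod p, \qquad p^a = (q^d - \eta)_p.$$
Thus $\eta = \varepsilon^d$ in Case~1. As $p$ is odd, we have
\begin{equation}
\label{Lifting}
(q^{dj} - \eta^j)_p = p^a j_p \qquad (j \geq 1).
\end{equation}

\subsection{The computation of $W(\bB)$}
We begin with the centralizers.

\begin{lem}
\label{Centralizers}
Suppose that $D = T_p$ is cyclic of order $p^l > 1$. Then all eigenvalues
of~$\bar{u}_1$ other than~$1$ have the same multiplicity~$n'$. Writing
$n' = mp^{a'}$ with $p \nmid m$, we have the following.

{\rm (a)} $l = a + a'$.

{\rm (b)} All non-trivial elements of~$D$ have the same fixed space~$\bV^0$
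on~$\bV$. Its codimension is $dn'$ in Case~$1$, and $2dn'$ in Cases $2$--$4$.

{\rm (c)} Let $\bK$ be $\GL(\bV^0)$, $\Sp(\bV^0)$ or $\SO(\bV^0)$, according to
the type of~$\bar{\bG}$. For $1 \leq i \leq l$ and $b := \max\{0, i-a\}$,
$$C_{\bar{\bG}}(\bar{u}_i) \cong \GL_{n'/p^b}(\FF)^{dp^b} \times \bK.$$

{\rm (d)} $C_{\bar{G}}(\bar{u}_1) \cong \GL_{n'}^{\eta}(q^d) \times K$.
\end{lem}
\begin{proof}
Since $\bar{T}_p$ is cyclic and non-trivial, exactly one of the factors
of~$\bar{T}$ described above has order divisible by~$p$, and this factor
contains~$\bar{D}$. Let $q^N - \tau$ be its order. By the definition of~$d$ we
have $d \mid N$. Define $n'$ by $N = dn'$; we will see that this is the
multiplicity in question. Then $\tau \equiv q^N \equiv \eta^{n'} \pmod p$, so
$\tau = \eta^{n'}$, and (a) follows from~(\ref{Lifting}). Part~(b) is clear
from~(\ref{Eigenvalues}).

For $\zeta, \zeta' \in \FF^\times$ write $\zeta \sim \zeta'$ if
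$\zeta' = \zeta$ in Case~1, and if $\zeta' = \zeta^{\pm 1}$ in Cases 2--4. Let
$z \in \FF^\times$ correspond to~$\bar{u}_i$, so that $z$ has order~$p^i$. The
condition $z^{(\varepsilon q)^j} \sim z$ forces $d \mid j$. For $j = dj'$ it is
equivalent to $q^{dj'} \equiv \eta^{j'} \pmod{p^i}$, and so, by~(\ref{Lifting}),
to $p^b \mid j'$. Hence the $dn'$ terms of~(\ref{Eigenvalues}) fall into $dp^b$
equivalence classes, with $n'/p^b$ terms in each. As $z \neq z^{-1}$, every
eigenvalue of~$\bar{u}_i$ other than~$1$ thus has multiplicity $n'/p^b$. For
$i = 1$ this is~$n'$.

The centralizer of~$\bar{u}_i$ stabilizes the eigenspaces. In Cases 2--4, the
eigenspaces for $\zeta \neq 1$ and~$\zeta^{-1}$ are totally singular and dual to
each other. So in all cases each equivalence class contributes one general
linear factor, which gives~(c).

For $i = 1$, the morphism~$F$ stabilizes~$\bK$, and it permutes the $d$ general
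linear factors cyclically, as $\zeta \mapsto \zeta^{\varepsilon q}$ permutes the
$d$ classes cyclically. Hence $C_{\bar{G}}(\bar{u}_1) \cong
\GL_{n'}^{\eta'}(q^d) \times K$ for a sign~$\eta'$. The center of the first
factor has order $q^d - \eta'$ and contains~$\bar{u}_1$. Thus $\eta' = \eta$.
\end{proof}

Let $\bB$ be a $p$-block of~$G$ with a non-trivial cyclic defect group~$D$. By
Theorem~\ref{SignFormula}(a), Lemma~\ref{Centralizers} applies to~$D$, and we
use its notation from now on.

\begin{thm}
\label{Classical}
Let $G$ be as in one of the Cases $1$--$4$. Then $|D| = p^{a+a'}$. If
$\eta = -1$, $n'$ is odd and $p \equiv -1 \pmod 4$, then
$$W(\bB) \cong W_D([a, a+a'-1]).$$
Otherwise, $W(\bB) \cong k$.
\end{thm}
\begin{proof}
Let $1 \leq i \leq a + a'$ and $b := \max\{0, i-a\}$. By
Lemma~\ref{Centralizers}(c),
$$\dim C_{\bG}(u_1) - \dim C_{\bG}(u_i) = dn'^{\,2} - dn'^{\,2}/p^b = 2de,
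\quad\text{where } e := \frac{n'^{\,2}}{p^b} \cdot \frac{p^b - 1}{2}.$$
The integer~$e$ has the same parity as $n'b(p-1)/2$. Since
$q^{de} \equiv \eta^e \pmod p$, Theorem~\ref{SignFormula}(b) gives
$$\omega_{W(\bB)}(u_i) = \eta^{\,n'b(p-1)/2}.$$
This equals $(-1)^b$ if the three conditions of the theorem hold, and $1$
otherwise. As $b = |[a, a+a'-1] \cap [0, i-1]|$, the result follows
from~(\ref{Signs}).
\end{proof}

\subsection{The general linear and unitary groups}
Parts (a) and (b) of the following corollary contain
\cite[Corollary~4.1.4]{HL25} and \cite[Theorem~4.2.1]{HL25}, respectively.

\begin{cor}
\label{LinearUnitary}
Let $\bB$ be a $p$-block of $G = \GL_n^\varepsilon(q)$ with a non-trivial
cyclic defect group~$D$.

{\rm (a)} Suppose that $p \mid q - \varepsilon$, and put
$p^a := (q - \varepsilon)_p$ and $p^{a'} := n_p$. Then $|D| = p^{a+a'}$. If
$\varepsilon = -1$, $n$ is odd and $p \equiv -1 \pmod 4$, then
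$W(\bB) \cong W_D([a, a+a'-1])$. Otherwise, $W(\bB) \cong k$.

{\rm (b)} Let $d$ be the order of $\varepsilon q$ modulo~$p$, and suppose that
$D$ fixes no non-zero vector of the natural module. Then $n = mdp^{a'}$ with
$p \nmid m$, and
$$L := C_G(D_1) \cong \GL_{mp^{a'}}^{\eta}(q^d), \qquad \eta = \varepsilon^d.$$
If $\bc$ is a Brauer correspondent of~$\bB$ in~$L$, then $W(\bB) \cong W(\bc)$,
and this module is given by~{\rm (a)}, applied to~$L$.
\end{cor}
\begin{proof}
(a) Here $d = 1$ and $\eta = \varepsilon$. The defect group~$D$ contains the
non-trivial group $Z(G)_p$. So $u_1$ is a scalar matrix and $n' = n$. Now apply
Theorem~\ref{Classical}.

(b) We have $\bV^0 = 0$, so Lemma~\ref{Centralizers}(b),(d) gives $n = dn'$ and
the structure of~$L$. The isomorphism $W(\bB) \cong W(\bc)$ holds by
definition, and (a) applies to~$L$ because $p \mid q^d - \eta$.
\end{proof}

\begin{exmp}
Let $G = \GU_{21}(5)$ and $p = 7$, and suppose that $D$ has no non-zero fixed
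vector. Then $d = 3$, $\eta = -1$, $n' = 7$ and $a = a' = 1$. Thus $|D| = 7^2$
and $W(\bB) \cong \Omega_{D/D_1}(k)$, in agreement with
\cite[Example~4.2.2]{HL25}.
\end{exmp}

\subsection{The symplectic and spin groups}
Theorem~\ref{Classical} already determines $W(\bB)$ for these groups. To
recover \cite[Theorem~3.6.4]{HL25}, it remains to exhibit a regular block with
the same invariant. The sign left open in that theorem can always be taken to
be~$-1$.

\begin{thm}
\label{Reduction}
Let $G$ be as in one of the Cases $2$--$4$, and let $\bB$ be a $p$-block of~$G$
with a cyclic defect group~$D$ such that $W(\bB) \not\cong k$. Let $n'$ be as
in {\rm Lemma~\ref{Centralizers}} and put $q' := q^d$.

Then $n' \geq 3$ and $p \mid q' + 1$, and $G' := \GU_{n'}(q')$ has a
block~$\bB'$ which is regular with respect to the cyclic maximal torus~$T'$ of
order $q'^{\,n'} + 1 = q'^{\,n'} - (-1)^{n'}$. The group $D' := T'_p$ is a
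defect group of~$\bB'$ and is isomorphic to~$D$. Under any identification
of~$D$ with~$D'$ we have $W(\bB) \cong W(\bB')$.
\end{thm}
\begin{proof}
By Theorem~\ref{Classical} we have $\eta = -1$, $n'$ is odd,
$p \equiv -1 \pmod 4$ and $a' \geq 1$. In particular, $p \mid q' + 1$ and
$n' \geq p \geq 3$.

Suppose that $(q',n') = (2,3)$. Then $q = 2$ and $p = 3$, the map~$\nu$ is
bijective, and $C_G(D_1) \cong \GU_3(2) \times K$ by
Lemma~\ref{Centralizers}(d). This group has a normal extraspecial subgroup of
order~$27$, which lies in the defect groups of all its $3$-blocks. But a Brauer
correspondent of~$\bB$ has a cyclic defect group, a contradiction.

By Zsigmondy's theorem \cite[Theorem~IX.8.3]{HB82}, there is therefore a
prime~$f$ modulo which $q'$ has order~$2n'$. Then $f \neq p$ and
$f \mid q'^{\,n'} + 1$, and $-q'$ has order~$n'$ modulo~$f$.
By~(\ref{Eigenvalues}), an element $s \in T'$ of order~$f$ has $n'$ distinct
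eigenvalues, so its centralizer in $\GL_{n'}(\FF)$ is the torus~$\bT'$.
Identify $G'$ with its dual group, and let $\bB'$ be a block in $\cE_p(G',s)$.
By Subsection~\ref{Reductive}, this block is regular with respect to~$T'$ and
has the cyclic defect group~$D'$.

Corollary~\ref{LinearUnitary}(a) now gives $|D'| = p^{a+a'}$ and
$W(\bB') \cong W_{D'}([a, a+a'-1])$. By Theorem~\ref{Classical}, the same
formulae hold for $D$ and~$W(\bB)$.
\end{proof}

\begin{rem}
In Cases 2--4 the center of~$G$ is a $2$-group, so Theorems~\ref{Classical}
and~\ref{Reduction} carry over to the central quotients of~$G$ by
\cite[Lemma~4.1]{HL24}. Theorem~\ref{SignFormula} also applies to $\SL_n(q)$,
to $\SU_n(q)$ and to the simply connected exceptional groups with a Frobenius
morphism. For instance, Corollary~\ref{OddOrder} contains
\cite[Theorem~1.1(a)]{HL26} for the group $\SL_n(q)$ itself. Quotients by
non-trivial central $p$-subgroups, which are also treated in~\cite{HL26}, are
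not considered here.
\end{rem}

\begin{thebibliography}{BDR17}

\bibitem[BDR17]{BDR17}
{\sc C.~Bonnaf\'e, J.-F.~Dat and R.~Rouquier}, Derived categories and
Deligne--Lusztig varieties~II, \emph{Ann. of Math.} {\bf 185} (2017), 609--670.

\bibitem[Br90]{Br90}
{\sc M.~Brou\'e}, Isom\'etries de caract\`eres et \'equivalences de Morita ou
d\'eriv\'ees, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 71} (1990),
45--63.

\bibitem[BM89]{BM89}
{\sc M.~Brou\'e and J.~Michel}, Blocs et s\'eries de Lusztig dans un groupe
r\'eductif fini, \emph{J. Reine Angew. Math.} {\bf 395} (1989), 56--67.

\bibitem[BG07]{BG07}
{\sc A.~A.~Buturlakin and M.~A.~Grechkoseeva}, The cyclic structure of maximal
tori of the finite classical groups, \emph{Algebra Logic} {\bf 46} (2007),
73--89.

\bibitem[CE99]{CE99}
{\sc M.~Cabanes and M.~Enguehard}, On blocks of finite reductive groups and
twisted induction, \emph{Adv. Math.} {\bf 145} (1999), 189--229.

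\bibitem[Ca85]{Ca85}
{\sc R.~W.~Carter}, \emph{Finite groups of Lie type: Conjugacy classes and
complex characters}, Wiley, New York, 1985.

\bibitem[DL76]{DL76}
{\sc P.~Deligne and G.~Lusztig}, Representations of reductive groups over
finite fields, \emph{Ann. of Math.} {\bf 103} (1976), 103--161.

\bibitem[FS82]{FS82}
{\sc P.~Fong and B.~Srinivasan}, The blocks of finite general linear and
unitary groups, \emph{Invent. Math.} {\bf 69} (1982), 109--153.

\bibitem[GH91]{GH91}
{\sc M.~Geck and G.~Hiss}, Basic sets of Brauer characters of finite groups of
Lie type, \emph{J. Reine Angew. Math.} {\bf 418} (1991), 173--188.

\bibitem[Hi90]{Hi90}
{\sc G.~Hiss}, Regular and semisimple blocks of finite reductive groups,
\emph{J. London Math. Soc. (2)} {\bf 41} (1990), 63--68.

\bibitem[HL24]{HL24}
{\sc G.~Hiss and C.~Lassueur}, On the source algebra equivalence class of
blocks with cyclic defect groups,~I, \emph{Beitr. Algebra Geom.} {\bf 65}
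(2024); arXiv:2205.00958.

\bibitem[HL25]{HL25}
{\sc G.~Hiss and C.~Lassueur}, On the source algebra equivalence class of
blocks with cyclic defect groups,~II, arXiv:2502.09176 (2025).

\bibitem[HL26]{HL26}
{\sc G.~Hiss and C.~Lassueur}, On the source algebra equivalence class of
blocks with cyclic defect groups,~III, arXiv:2601.01582 (2026).

\bibitem[HB82]{HB82}
{\sc B.~Huppert and N.~Blackburn}, \emph{Finite groups~II}, Springer, Berlin,
1982.

\bibitem[Li96]{Li96}
{\sc M.~Linckelmann}, The isomorphism problem for cyclic blocks and their
source algebras, \emph{Invent. Math.} {\bf 125} (1996), 265--283.

\bibitem[Pu88]{Pu88}
{\sc L.~Puig}, Nilpotent blocks and their source algebras, \emph{Invent. Math.}
{\bf 93} (1988), 77--116.

\bibitem[Th95]{Th95}
{\sc J.~Th\'evenaz}, \emph{$G$-algebras and modular representation theory},
Clarendon Press, Oxford, 1995.

\end{thebibliography}

\end{document}
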